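\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Divergence of Deterministic Adam on a Class of Convex Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adam is known to fail on online and stochastic convex problems, where an adversary or a source of noise supplies the gradients. We study Adam with exact subgradients of one fixed convex function. We show that for all parameters $\beta_1,\beta_2\in[0,1)$ and $\eps>0$ there is a coercive, piecewise linear, convex function of two variables on which the function values tend to $+\infty$, from every starting point and for every nonincreasing, nonsummable sequence of step sizes. In one variable, Adam with vanishing steps converges. Choosing the parameters after the problem does not restore convergence: we give a single function on which, whenever $\beta_1^2\le\beta_2$, Adam with such step sizes tending to zero stays away from the minimizer. In dimension of order $1/(1-\beta_2)$, failure occurs for \emph{arbitrary} step sizes. We deduce that, for fixed $\beta_1\le\beta_2$ and the best step sizes, the worst-case error on $L$-Lipschitz convex functions over a cube of diameter $R$ has exact order $LR\sqrt{1-\beta_2}$. Finally, divergence also occurs on smooth convex functions, and for a constant step size the gradient may be taken Lipschitz.
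\end{abstract}

\section{Introduction}\label{sec:intro}

Adam is the standard method for training neural networks, and it was introduced with an analysis for convex functions with bounded subgradients. That analysis is known to be wrong in the online and stochastic settings. In this paper we settle the most basic case, in which there is one convex Lipschitz function and its subgradients are computed exactly. We show that Adam can then diverge to infinity from every starting point, even with the default parameters and with step sizes such as $1/\sqrt{k}$.

The method is due to Kingma and Ba \cite{KB15}. It divides a moving average of the gradients, with parameter $\beta_1$, by the square root of a moving average of their squares, with parameter $\beta_2$. Reddi, Kale and Kumar \cite{RKK18} observed that this gives too little weight to a rare large gradient, and used the observation to construct online and stochastic counterexamples for $\beta_1^2<\beta_2$. Heilman and Mohanty \cite{HM26} recently obtained online counterexamples, with uniformly bounded slopes, for all $\beta_1,\beta_2\in[0,1)$. Dereich et al.\ \cite{DDJW25} identified asymmetry of the noise as a source of bias on stochastic quadratic problems. On the other hand, Zhang et al.\ \cite{ZCS22} pointed out that the examples of \cite{RKK18} choose the problem after the parameters. They proved that for smooth finite sums Adam converges, in general to a neighborhood of stationarity, if $\beta_2$ is chosen large enough after the problem. They also gave a finite sum on which it diverges for a range of parameters. In all these negative results, the function whose gradient is used changes from one iteration to the next.

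Much less is known about failure when the function does not change. With a constant step size, Adam can enter a cycle around the minimizer of a convex quadratic \cite{BW19}. Toint \cite{Toi23} gave a smooth function on which it diverges for all parameters, but the function is nonconvex and, as he notes, the example does not apply to vanishing step sizes. For nonsmooth functions, Xiao et al.\ \cite{XHLT24} proved convergence with averaging parameters that tend to one as the step sizes tend to zero; see \cite{Liu26} for further positive results. The closest negative results concern sign descent, which is the degenerate case $\beta_1=\beta_2=\eps=0$. Karimireddy et al.\ \cite{KRSJ19} showed that it can fail on a convex piecewise linear function. Parshakova et al.\ \cite{PKC26} and Lai, Lin and Zhang \cite{LLZ26} extended this to signed momentum and Muon. Those methods have no second-moment average. To our knowledge, it has remained open whether Adam itself, with fixed parameters and vanishing steps, minimizes a convex Lipschitz function in the absence of noise.

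One might expect that it does, since nothing is left to produce the fluctuating gradients of \cite{RKK18}. However, a kink produces them. Consider the convex function
\begin{equation}\label{fintro}
f(x)=\max\{2z(x),-z(x)\}+\delta\|x\|_1,\qquad z(x)=2x^{(1)}-x^{(2)},
\end{equation}
with $\delta>0$ small. This is the objective of an $\ell_1$-regularized quantile regression with one observation. As the iterates cross the line $z=0$, the gradient of the first term switches between two values, and Adam's averages are governed by scalar recurrences. A reduction of this kind, on a function with a single kink, was used by Asl and Overton \cite{AO21} to prove that scaled memoryless BFGS can converge to a non-optimal point. Here the difficulty is that we have no control over the order in which the two gradients occur. We therefore prove an inequality that holds for \emph{every} order. It shows that the iterates drift along the kink in a fixed direction, and when $\delta$ is small they do so even though this direction is uphill.

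In \S\ref{sec:adam} we define the method and show that it converges in one variable. Our main results are in \S\ref{sec:low} and \S\ref{sec:high}. In \S\ref{subsec:drift} we establish the drift, leaving a technical lemma to Appendix~\ref{appA}. In \S\ref{subsec:div} we deduce divergence for all parameters, and in \S\ref{subsec:single} we give a function that does not depend on the parameters. In \S\ref{subsec:arb} we show that in higher dimension no choice of step sizes can prevent failure, and in \S\ref{subsec:beta} we show that the resulting lower bound has the correct order in $\beta_2$. Smooth functions are treated in \S\ref{sec:smooth}, and \S\ref{sec:conclude} lists some remaining questions.

\section{The Adam Method}\label{sec:adam}

Let $f:\R^n\to\R$ be convex, let $\beta_1,\beta_2\in[0,1)$ and $\eps\ge0$, and let $\alpha_k\ge 0$ be step sizes. Squares, square roots and quotients of vectors are taken componentwise, with $0/0=0$. We write $x^{(i)}$ for the $i$th component of $x$, $e_i$ for the $i$th coordinate vector, $\one$ for the vector of ones, and $S(x)=\one^Tx$.

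\medskip
\noindent\textbf{Algorithm 1 (Adam), with input $x_1$.} Set $m_0=v_0=0$. For $k=1,2,\ldots$, take $g_k\in\partial f(x_k)$ and define
\begin{align}
m_k&=\beta_1m_{k-1}+(1-\beta_1)g_k, & \hat m_k&=m_k/(1-\beta_1^k),\label{mk}\\
v_k&=\beta_2v_{k-1}+(1-\beta_2)g_k^2, & \hat v_k&=v_k/(1-\beta_2^k),\label{vk}\\
u_k&=\hat m_k/(\sqrt{\hat v_k}+\eps), & x_{k+1}&=x_k-\alpha_ku_k.\label{xk}
\end{align}
The default parameters are $\beta_1=0.9$, $\beta_2=0.999$ and $\eps=10^{-8}$. We call the step sizes \emph{standard} if they are positive, eventually nonincreasing, and satisfy $\sum_k\alpha_k=\infty$. This includes constant steps and $\alpha_k=\alpha/k^q$ for $0<q\le1$, with or without a warm-up phase.

Solving \eqref{mk} and \eqref{vk} gives $\hat m_k=\sum_{j=1}^ka_{kj}g_j$ and $\hat v_k=\sum_{j=1}^kb_{kj}g_j^2$, where
\begin{equation}\label{weights}
a_{kj}=\frac{(1-\beta_1)\beta_1^{k-j}}{1-\beta_1^k},\qquad b_{kj}=\frac{(1-\beta_2)\beta_2^{k-j}}{1-\beta_2^k}.
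\end{equation}
Each set of weights sums to one over $j$, and for $1\le J\le k$,
\begin{equation}\label{tail}
\sum_{j\le k-J}a_{kj}\le\beta_1^J,\qquad \sum_{j\le k-J}b_{kj}\le\beta_2^J.
\end{equation}

Our nonsmooth examples have the form $f=p+r$, where $p$ is a maximum of finitely many affine functions and $r$ is convex. For these we make the usual assumption about ties.

\medskip
\noindent\textbf{Assumption 1.} The vector $g_k$ is the gradient of an affine piece of $p$ that is active at $x_k$, plus a subgradient of $r$ at $x_k$.
\medskip

If $f$ is piecewise linear and the step sizes are prescribed in advance, the assumption holds automatically for almost every $x_1$. Indeed, let $Z$ be the null set on which $f$ is not differentiable. If $x_1,\ldots,x_{k-1}\notin Z$, then $x_k-x_1$ belongs to a finite set that does not depend on $x_1$. So the starting points for which some iterate lies in $Z$ are covered by countably many translates of $Z$.

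\subsection{Convergence in One Variable}

The following lemma will also be needed in two variables.

\begin{lemma}\label{lem:half}
Suppose that $\eps>0$, $\|g_k\|_\infty\le M$ for all $k$, $\alpha_k\to0$ and $\sum_k\alpha_k=\infty$. Let $d\in\R^n$, $a\in\R$ and $\gamma>0$ be such that $d^{(i)}g_k^{(i)}\ge\gamma$ for all $i$ whenever $d^Tx_k>a$. Then $\limsup_k d^Tx_k\le a$.
\end{lemma}
\begin{proof}
Since $\|u_k\|_\infty\le M/\eps$, we have $x_{k+1}-x_k\to0$. Choose $J$ with $(1-\beta_1^J)\gamma-\beta_1^JM\|d\|_\infty\ge\gamma/2$. If $x_{k-J+1},\ldots,x_k$ all lie in the half-space $d^Tx>a$, then \eqref{tail} gives $d^{(i)}\hat m_k^{(i)}\ge\gamma/2$ for all $i$, so $d^Tu_k\ge\gamma/(2M+2\eps)$. Hence every visit to the half-space is finite. During a visit, $d^Tx_k$ can increase only in the entering step and the next $J-1$ steps. The lengths of these steps tend to zero, which proves the claim.
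\end{proof}

\begin{corollary}\label{cor:one}
Let $f:\R\to\R$ be convex and Lipschitz, with a nonempty bounded set of minimizers. If $\eps>0$, $\alpha_k\to0$ and $\sum_k\alpha_k=\infty$, then the distance from $x_k$ to this set tends to zero.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:half} with $d=1$ and any $a$ larger than every minimizer. Then do the same with $d=-1$.
\end{proof}

\section{Failure of Adam in Two and Three Variables}\label{sec:low}

We treat two cases together. The first covers all values of $\beta_1$ and $\beta_2$. The second shows that the failure does not depend on $\eps$ being positive. Let $\kappa=(\beta_1-\beta_2)/(1-\beta_1)$, and note that $\kappa\le\beta_1<1$ when $\beta_1^2\le\beta_2$.

\medskip
\noindent\textbf{Case A.} Here $n=2$, $\eps>0$, and $\beta_1,\beta_2\in[0,1)$ are arbitrary. With $z$ as in \eqref{fintro}, let
\begin{equation}\label{pA}
p(x)=\max\{(1+\eta)z(x),\,-z(x)\}.
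\end{equation}
If $\beta_1^2\le\beta_2$ we take $\eta=1$. Otherwise we take $\eta\in(0,1]$ so small that
\begin{equation}\label{eta}
\kappa\big((1+\eta)^{5/2}-1\big)^2<8.
\end{equation}

\noindent\textbf{Case B.} Here $n=3$, $\eps\ge0$ and $\beta_1^2\le\beta_2$. We take $\eta=1$ and
\begin{equation}\label{pB}
p(x)=3\max\{x^{(1)},x^{(2)},x^{(3)}\}-S(x).
\end{equation}
In both cases $p$ is nonnegative and vanishes exactly on a line through the origin.

\subsection{Drift Along the Kink}\label{subsec:drift}

Given any sequence $\xi_k\in\{-1,1+\eta\}$, define $\mu_0=w_0=0$ and
\begin{equation}\label{muw}
\mu_k=\beta_1\mu_{k-1}+(1-\beta_1)\xi_k,\qquad w_k=\beta_2w_{k-1}+(1-\beta_2)\xi_k.
\end{equation}
Both sequences lie in $[-1,1+\eta]$. The next lemma says that they are positively correlated, even after $w_k$ is passed through a nonlinear function.

\begin{lemma}\label{lem:scalar}
Let $\chi$ be continuous and positive on $[-1,1+\eta]$, let $\Lambda=\max\chi/\min\chi$, and suppose that $\psi(w)=w\chi(w)$ is nondecreasing. If $\beta_1>\beta_2$, suppose also that
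\begin{equation}\label{sector}
\kappa(\Lambda-1)^2<4(\Lambda+1).
\end{equation}
Then there are constants $c_0>0$ and $C_0\ge 0$, independent of the sequence $\{\xi_k\}$, such that for all $1\le s\le t$,
\[
\sum_{k=s}^t\mu_k\psi(w_k)\ge c_0(t-s+1)-C_0.
\]
\end{lemma}
\begin{proof}
The proof is given in Appendix~\ref{appA}.
\end{proof}

We first apply this to an idealized direction, in which the bias corrections and the term $r$ are omitted. Let $\{h_k\}$ be any sequence of gradients of affine pieces of $p$. Define $\tilde m_k$ and $\tilde v_k$ by the recurrences for $m_k$ and $v_k$, with $h_k$ in place of $g_k$. As initial values take $\tilde m_0=0$, and $\tilde v_0=(1+\eta)[4,1]^T$ in Case~A or $\tilde v_0=2\cdot\one$ in Case~B. Let $\tilde u_k=\tilde m_k/(\sqrt{\tilde v_k}+\eps)$. Finally, set $\sigma_*=\sqrt{1+\eta}$ and
\[
\ell=[\sigma_*+\eps/2,\ \sigma_*+\eps]^T\ \text{ in Case A},\qquad \ell=\one\ \text{ in Case B}.
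\]

\begin{lemma}\label{lem:ideal}
There are constants $c_1>0$ and $C_1\ge0$, independent of $\{h_k\}$, such that for all $1\le s\le t$,
\[
-\sum_{k=s}^t\ell^T\tilde u_k\ge c_1(t-s+1)-C_1.
\]
\end{lemma}
\begin{proof}
Both possible values of $\xi_k$ satisfy $\xi_k^2=1+\eta+\eta\xi_k$. So, if we define $\sigma(w)=\sqrt{1+\eta+\eta w}$ and $\sigma_k=\sigma(w_k)$, then
\begin{equation}\label{sigma}
\sigma_k^2=\beta_2\sigma_{k-1}^2+(1-\beta_2)\xi_k^2,\qquad\sigma_0=\sigma_*.
\end{equation}
Furthermore, for $w\in[-1,1+\eta]$ and $\sigma=\sigma(w)$, we have
\begin{equation}\label{sigma2}
1\le\sigma\le1+\eta,\qquad \sigma-\sigma_*=\frac{\eta w}{\sigma+\sigma_*}.
\end{equation}

In Case A, $h_k=\xi_k[2,-1]^T$ with $\xi_k\in\{-1,1+\eta\}$. By \eqref{sigma},
\[
\tilde u_k=\left[\frac{\mu_k}{\sigma_k+\eps/2},\ -\frac{\mu_k}{\sigma_k+\eps}\right]^T.
\]
Hence $-\ell^T\tilde u_k=\mu_k\psi(w_k)$, where
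\[
\psi(w)=\frac{\sigma_*+\eps}{\sigma+\eps}-\frac{\sigma_*+\eps/2}{\sigma+\eps/2}
=\frac{\eps}{2}\cdot\frac{\sigma-\sigma_*}{(\sigma+\eps/2)(\sigma+\eps)}.
\]
The derivative of this expression with respect to $\sigma$ has the sign of
\[
1-(\sigma-\sigma_*)\left(\frac1{\sigma+\eps/2}+\frac1{\sigma+\eps}\right),
\]
which is positive because $\sigma\le\sigma_*^2<2\sigma_*$. So $\psi$ is increasing. By \eqref{sigma2}, $\psi(w)=w\chi(w)$ with
\[
\chi(w)=\frac{\eta\eps}{2(\sigma+\sigma_*)(\sigma+\eps/2)(\sigma+\eps)}.
\]
The three factors in the denominator vary by ratios of at most $\sigma_*$, $1+\eta$ and $1+\eta$, so $\Lambda\le(1+\eta)^{5/2}<6$. If $\beta_1^2\le\beta_2$, then \eqref{sector} holds because $\kappa<1$ and $1\le\Lambda<6$. Otherwise it follows from \eqref{eta}. Thus Lemma~\ref{lem:scalar} applies.

In Case B, each $h_k$ is one of the vectors $3e_i-\one$, so each component $h_k^{(i)}$ is a sequence with values in $\{-1,2\}$. Let $\mu_k^{(i)}$ and $w_k^{(i)}$ be the corresponding sequences \eqref{muw}. Since $S(h_k)=0$, we have $\sum_i\mu_k^{(i)}=0$. Hence
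\[
-\ell^T\tilde u_k=\sum_{i=1}^3\mu_k^{(i)}\psi(w_k^{(i)}),\qquad \psi(w)=\frac1{\sigma_*+\eps}-\frac1{\sigma+\eps}.
\]
This $\psi$ is increasing, and $\psi(w)=w\chi(w)$ with $1/\chi(w)=(\sigma+\sigma_*)(\sigma+\eps)(\sigma_*+\eps)$. So $\Lambda\le2^{3/2}$, and Lemma~\ref{lem:scalar} applies to each of the three components.
\end{proof}

We now return to Algorithm 1.

\begin{lemma}\label{lem:drift}
In Case A or B there are constants $\delta\in(0,1/2]$, $J\ge1$, $c>0$ and $C\ge 0$, depending only on $\beta_1,\beta_2,\eps$ and $\eta$, with the following property. Suppose that for all $k$ we have $g_k=h_k+\zeta_k$, where $h_k$ is the gradient of an affine piece of $p$ and $\|\zeta_k\|_\infty\le1/2$. Then $\|u_k\|_\infty\le9$ for all $k$. If, in addition, $J\le s\le t$, $\alpha_s\ge\cdots\ge\alpha_t$, and $\|\zeta_j\|_\infty\le\delta$ for $s-J<j\le t$, then
\begin{equation}\label{drift}
\ell^T(x_{t+1}-x_s)\ge c\sum_{k=s}^t\alpha_k-C\alpha_s.
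\end{equation}
\end{lemma}
\begin{proof}
The components of $h_k$ have absolute value in $[1,4]$, so those of $g_k$ have absolute value in $[1/2,9/2]$. This gives the bound on $u_k$. Next, by \eqref{weights},
\begin{align*}
\hat m_k-\tilde m_k&=\sum_ja_{kj}\zeta_j+\beta_1^k\sum_ja_{kj}h_j,\\
\hat v_k-\tilde v_k&=\sum_jb_{kj}(g_j^2-h_j^2)+\beta_2^k\Big(\sum_jb_{kj}h_j^2-\tilde v_0\Big).
\end{align*}
For $s\le k\le t$, \eqref{tail} shows that both differences are bounded by an absolute constant times $\delta+\max\{\beta_1,\beta_2\}^J$. The map $(m,v)\mapsto m/(\sqrt v+\eps)$ is Lipschitz on the set $|m|\le9/2$, $v\ge1/4$. So we can fix $\delta$ and $J$ such that $|\ell^T(u_k-\tilde u_k)|\le c_1/2$ for these $k$.

Let $c=c_1/2$ and $C=C_1$. By Lemma~\ref{lem:ideal}, the sums $B_q=\sum_{k=s}^q(-\ell^Tu_k-c)$ satisfy $B_q\ge-C$ for $s\le q\le t$. Summation by parts gives
\[
\sum_{k=s}^t\alpha_k(-\ell^Tu_k-c)=\alpha_tB_t+\sum_{q=s}^{t-1}(\alpha_q-\alpha_{q+1})B_q\ge-C\alpha_s,
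\]
which is \eqref{drift}.
\end{proof}

\subsection{Divergence from Every Starting Point}\label{subsec:div}

The first main result follows at once.

\begin{theorem}\label{thm:div}
In Case A or B, let $\delta$ be as in Lemma~\ref{lem:drift} and let
\begin{equation}\label{fdiv}
f(x)=p(x)+\delta\|x\|_1.
\end{equation}
This function is convex, piecewise linear and coercive, with unique minimizer $0$. For every starting point and all standard step sizes, Algorithm~1 satisfies
\[
\liminf_{T\to\infty}\frac{f(x_{T+1})}{\alpha_1+\cdots+\alpha_T}>0.
\]
In particular, $f(x_k)\to+\infty$.
\end{theorem}
\begin{proof}
By Assumption 1, $g_k=h_k+\zeta_k$ with $\|\zeta_k\|_\infty\le\delta$ for all $k$. Fix $s\ge J$ beyond which the step sizes are nonincreasing. Then \eqref{drift} holds for every $t\ge s$. Since $f(x)\ge\delta\|x\|_1\ge\delta\,\ell^Tx/\|\ell\|_\infty$, the lower limit is at least $c\delta/\|\ell\|_\infty$.
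\end{proof}

For the default parameters, \eqref{fdiv} in Case A is the function \eqref{fintro}. Corollary~\ref{cor:one} shows that, for $\eps>0$, no such example exists in one variable. Note also that averaging the iterates does not help, because it is the linear function $\ell^Tx_k$ that tends to infinity.

\subsection{Results for a Specific Function, Independent of the Parameters}\label{subsec:single}

The function \eqref{fdiv} depends on the parameters through $\delta$, so it is open to the objection raised in \cite{ZCS22}. To remove this dependence, we let the slope along the kink tend to zero at the minimizer.

\begin{theorem}\label{thm:single}
Let $p$ be given by \eqref{pA} with $\eta=1$ or by \eqref{pB}, and let
\begin{equation}\label{fsingle}
f(x)=p(x)+\tfrac12\sqrt{1+S(x)^2}.
\end{equation}
This function is convex, Lipschitz and coercive, with unique minimizer $0$. Let $\beta_1^2\le\beta_2$, and let $\eps>0$ if $n=2$ or $\eps\ge0$ if $n=3$. Then there is a $\delta>0$ such that, for every starting point and all standard step sizes with $\alpha_k\to0$,
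\[
\liminf_{k\to\infty}|S(x_k)|\ge\delta,\qquad
\liminf_{k\to\infty}f(x_k)\ge\min f+\tfrac12\big(\sqrt{1+\delta^2}-1\big).
\]
\end{theorem}
\begin{proof}
Take $\delta$ and $J$ from Lemma~\ref{lem:drift}, and write $S_k=S(x_k)$ and $I=[-2\delta,2\delta]$. We have $g_k=h_k+\zeta_k$, where $\zeta_k=S_k\one/(2\sqrt{1+S_k^2})$. So $\|\zeta_k\|_\infty\le1/2$ for all $k$, and $\|\zeta_k\|_\infty\le\delta$ when $S_k\in I$.

We claim that, for some $\lambda>0$,
\begin{equation}\label{ellS}
\ell^Tx_k=\lambda S_k+o(1).
\end{equation}
If $n=3$ this is trivial. If $n=2$, then $\ell^Tx=\lambda S(x)+\lambda'z(x)$ for some $\lambda'$, with $\lambda=(\ell^{(1)}+2\ell^{(2)})/3$. Lemma~\ref{lem:half} applies with $d=\pm[2,-1]^T$, $a=0$ and $\gamma=1/2$. Hence $z(x_k)\to0$, and \eqref{ellS} follows.

By \eqref{drift} and \eqref{ellS}, the sequence $S_k$ cannot remain in $I$ forever. Furthermore, there is a $k_0$ such that $|S_{k+1}-S_k|\le\delta/2$ for $k\ge k_0$, and such that
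\begin{equation}\label{noback}
k_0\le s\le t\ \text{ and }\ S_s,\ldots,S_t\in I\quad\Longrightarrow\quad S_{t+1}\ge S_s-\delta/2.
\end{equation}
Indeed, the first $J$ steps from $x_s$ have total length $o(1)$ as $s\to\infty$. For any remaining steps we apply \eqref{drift} from iteration $s+J$, together with \eqref{ellS}.

If $|S_k|\ge\delta$ for all $k\ge k_0$, there is nothing more to prove about $S_k$. Otherwise $|S_s|<\delta$ for some $s\ge k_0$. The sequence later leaves $I$, and by \eqref{noback} it does so at the upper end. If it returns to $I$, it does so at a value of at least $3\delta/2$. By \eqref{noback} it then stays at or above $\delta$ until it leaves, again at the upper end. So $S_k\ge\delta$ for all large $k$. The bound on $f(x_k)$ follows because $p\ge0$ and $\min f=1/2$.
\end{proof}

\section{Failure of Adam for Arbitrary Step Sizes}\label{sec:high}

The inequality of Lemma~\ref{lem:ideal} holds only on average, which is why we needed monotone step sizes. We now show that in higher dimension the drift occurs at every iteration. The results of this section therefore cover line searches, Polyak steps, and any other rule that produces $\alpha_k\ge0$.

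\subsection{Divergence when $n\ge100K^2$}\label{subsec:arb}

Suppose that $\beta_1^2<\beta_2$, and define
\[
\rho=\frac{\beta_1}{\sqrt{\beta_2}},\qquad K=\frac{1-\beta_1}{(1-\rho)\sqrt{1-\beta_2}}.
\]
Since $\beta_1\le\rho<1$, we have $K\ge1$, and \eqref{weights} gives
\begin{equation}\label{Kbound}
\sum_{j=1}^k\frac{a_{kj}}{\sqrt{b_{kj}}}=K\,\frac{1-\rho^k}{1-\beta_1^k}\sqrt{1-\beta_2^k}\le K.
\end{equation}
If $\beta_1\le\beta_2$, then $\rho\le\sqrt{\beta_1}$, so
\begin{equation}\label{Ksimple}
\frac{1-\beta_1}{1-\rho}\le2,\qquad K^2\le\frac4{1-\beta_2}.
\end{equation}
For $G>0$, consider the following variant of the maximum of coordinates that is used in classical lower bounds \cite[Sec.~3.2]{Nes04}:
\begin{equation}\label{fhigh}
f(x)=G\left(\|x\|_\infty-\frac{S(x)}{2n}\right).
\end{equation}
It lies between $\frac12G\|x\|_\infty$ and $\frac32G\|x\|_\infty$, and it satisfies
\begin{equation}\label{fS}
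f(x)\ge\frac{G\,S(x)}{2n}.
\end{equation}
Its affine pieces have gradients $G(\pm e_i-\one/(2n))$. For $n\ge100$, their Euclidean norms are at most $G\sqrt{1+5/(4n)}\le1.01G$.

\begin{lemma}\label{lem:high}
Suppose that $n\ge100K^2$ and $G\ge10\sqrt n\,\eps$, and let $\{g_j\}$ be any sequence of gradients of affine pieces of \eqref{fhigh}. Then, for every $k$ and every $I\subseteq\{1,\ldots,n\}$ with $|I|\ge n/2$,
\[
\sum_{i\in I}u_k^{(i)}\le-\frac{\sqrt n}{20}.
\]
\end{lemma}
\begin{proof}
Dividing $f$ and $\eps$ by $G$ does not change $u_k$, so we may assume that $G=1$. Write $g_j=\pm e_{i_j}-\one/(2n)$. Then
\[
\hat m_k^{(i)}\le\sum_{j:\,i_j=i}a_{kj}-\frac1{2n}.
\]
If $i_j=i$, then $\hat v_k^{(i)}\ge b_{kj}(1-1/(2n))^2\ge0.995^2\,b_{kj}$. Each $j$ is associated with just one $i$, so \eqref{Kbound} gives
\begin{equation}\label{split}
\sum_{i\in I}u_k^{(i)}\le\frac K{0.995}-\frac1{2n}\sum_{i\in I}\frac1{\sqrt{\hat v_k^{(i)}}+\eps}.
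\end{equation}
Let $q=|I|$. We have $\sum_i\hat v_k^{(i)}\le1.01^2$ and $q\eps\le0.1\sqrt q$. By two applications of the Cauchy--Schwarz inequality, the last sum in \eqref{split} is at least
\[
\frac{q^2}{\sum_{i\in I}\big(\sqrt{\hat v_k^{(i)}}+\eps\big)}\ge\frac{q^2}{1.01\sqrt q+q\eps}\ge\frac{q^{3/2}}{1.11}.
\]
Since $q\ge n/2$ and $K\le\sqrt n/10$, the right side of \eqref{split} is at most $(0.101-0.159)\sqrt n$.
\end{proof}

\begin{theorem}\label{thm:high}
Let $\beta_1^2<\beta_2$, $n\ge100K^2$ and $G\ge10\sqrt n\,\eps$. For every starting point and arbitrary step sizes $\alpha_k\ge0$, Algorithm~1 applied to \eqref{fhigh} satisfies
\[
f(x_{T+1})\ge\frac{G\,S(x_1)}{2n}+\frac G{40\sqrt n}\sum_{k=1}^T\alpha_k\qquad\text{for all }T.
\]
Thus $f(x_k)\to+\infty$ if $\sum_k\alpha_k=\infty$. If $x_1$ is a positive multiple of $\one$, no iterate has a smaller function value than $x_1$.
\end{theorem}
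\begin{proof}
Lemma~\ref{lem:high} with $I=\{1,\ldots,n\}$ gives $S(x_{k+1})\ge S(x_k)+\alpha_k\sqrt n/20$. Now use \eqref{fS}, which holds with equality at positive multiples of $\one$.
\end{proof}

For the default parameters, one may take $G=1$ and $n=101{,}000$.

\subsection{Dependence on $\beta_2$}\label{subsec:beta}

To measure the failure on the usual scale, we consider minimization over the cube $X=[0,D]^n$, whose Euclidean diameter is $R=D\sqrt n$. \emph{Projected Adam} is Algorithm~1 with each component of $x_{k+1}$ clipped to $[0,D]$. On a cube, this agrees with the weighted projection used in \cite{RKK18}. Lipschitz constants refer to the Euclidean norm.

\begin{theorem}\label{thm:sharp}
Let $0\le\beta_1\le\beta_2<1$ with $\beta_2>0$, and let $\eps\ge0$ and $D>0$.
\begin{enumerate}
\item[(a)] Let $n=\lceil400/(1-\beta_2)\rceil$, and let $L>0$ satisfy $L\ge11\sqrt n\,\eps$. There is an $L$-Lipschitz convex function $f$ such that, for projected Adam started at the center of $X$ with arbitrary step sizes, every convex combination $x$ of the iterates satisfies
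\[
f(x)-\min_Xf\ge\frac1{81}\,LR\sqrt{1-\beta_2}.
\]
\item[(b)] For every $n$, every $L$-Lipschitz convex $f:\R^n\to\R$ and every $x_1\in X$, projected Adam with the constant step size $\alpha=D\sqrt{(1-\beta_1)(1-\beta_2)/8}$ satisfies
\[
\limsup_{T\to\infty}f\Big(\frac1T\sum_{k=1}^Tx_k\Big)-\min_Xf\le\frac3{\sqrt{1-\beta_1}}\,LR\sqrt{1-\beta_2}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
For (a), take \eqref{fhigh} with $G=L/1.01$. By \eqref{Ksimple}, Lemma~\ref{lem:high} applies. We show by induction that $S(x_k)\ge nD/2$, which holds for $k=1$. Let $I$ be the set of indices $i$ with $x_k^{(i)}-\alpha_ku_k^{(i)}\le D$.

If $|I|<n/2$, then more than half of the components of $x_{k+1}$ equal $D$. The others are nonnegative, so $S(x_{k+1})\ge nD/2$. If $|I|\ge n/2$, we use the fact that $x_{k+1}^{(i)}\ge x_k^{(i)}-\alpha_ku_k^{(i)}$ for $i\in I$, while $x_{k+1}^{(i)}=D\ge x_k^{(i)}$ for $i\notin I$. Lemma~\ref{lem:high} then gives $S(x_{k+1})\ge S(x_k)$. This completes the induction.

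By \eqref{fS}, every convex combination $x$ of the iterates has $f(x)\ge GD/4=LR/(4.04\sqrt n)$. Since $\min_Xf=0$ and $n\le401/(1-\beta_2)$, part (a) follows. Part (b) is proved in Appendix~\ref{appB}.
\end{proof}

So, for fixed $\beta_1$, the worst-case error of Adam with the best step sizes has exact order $LR\sqrt{1-\beta_2}$. In particular, a guarantee of order $LR/\sqrt T$ after $T$ iterations, valid for all $n$ and $L$, requires $1-\beta_2=O(1/T)$. This is the scaling used in the stochastic analysis of D\'efossez et al.\ \cite{DBBU22}. Part (a) shows that it is necessary even without noise.

\section{Smooth Convex Functions}\label{sec:smooth}

Kinks are not essential for divergence. Let $\omega$ be an even $C^\infty$ probability density supported in the unit ball. For a convex Lipschitz function $f$, define
\begin{equation}\label{moll}
H(x,s)=\int f(x-s\tau)\,\omega(\tau)\,d\tau.
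\end{equation}
Then $H$ is jointly convex and Lipschitz. It is even in $s$, so it is nondecreasing in $s\ge0$ and $H(x,s)\ge f(x)$. It is $C^\infty$ for $s>0$, and for each fixed $s>0$ the function $H(\cdot,s)$ has a Lipschitz gradient. Finally, $H(x,s)=f(x)$ if $f$ is affine on the ball of radius $s$ about $x$.

\begin{theorem}\label{thm:smooth1}
Let $\beta_1,\beta_2\in[0,1)$ and $\eps>0$, and fix standard step sizes. For almost every $x_1\in\R^2$ there is a coercive convex $C^\infty$ function $F:\R^2\to\R$, with bounded gradient, such that Algorithm~1 applied to $F$ from $x_1$ satisfies $F(x_k)\to+\infty$.
\end{theorem}
\begin{proof}
Let $f$ be \eqref{fdiv} in Case A, and let $Z$ be the union of the three lines on which it is not differentiable. As shown in \S\ref{sec:adam}, for almost every $x_1$ the iterates generated on $f$ satisfy $r_k=\operatorname{dist}(x_k,Z)>0$ for all $k$. By \eqref{drift}, $t_k=\ell^Tx_k\to+\infty$.

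Let $\phi$ be a convex $C^\infty$ function that vanishes on $(-\infty,0]$, is positive on $(0,\infty)$, and has bounded derivatives of every positive order. For each integer $j\ge1$, only finitely many $k$ satisfy $t_k<j$. So we can choose $\nu_j\in(0,2^{-j}]$ with $\nu_j\phi(j-t_k)\le2^{-j-1}r_k$ for all $k$. The function $\gamma(t)=\sum_j\nu_j\phi(j-t)$ is positive, convex, Lipschitz and $C^\infty$, and $\gamma(t_k)\le r_k/2$.

Define $F(x)=H(x,\gamma(\ell^Tx))$. It is convex because $H$ is convex and nondecreasing in $s\ge0$. It is also Lipschitz and $C^\infty$, and $F\ge f$. Since $F=f$ in a neighborhood of each $x_k$, the method generates the same iterates on $F$ as on $f$.
\end{proof}

The smoothing radius in this proof shrinks along the trajectory, so it gives no bound on the Hessian. For a constant step size we can obtain such a bound. The result is a convex, coercive counterpart of Toint's example \cite{Toi23}.

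\begin{theorem}\label{thm:smooth2}
Let $\beta_1,\beta_2\in[0,1)$, $\eps>0$ and $\alpha>0$. There is a coercive convex $C^\infty$ function $F:\R^4\to\R$, with a bounded and globally Lipschitz gradient, and an open ball of starting points from which Algorithm~1 with $\alpha_k\equiv\alpha$ generates function values tending to $+\infty$.
\end{theorem}
\begin{proof}
The construction is given in Appendix~\ref{appC}.
\end{proof}

\section{Concluding Remarks}\label{sec:conclude}

We have shown that the failure of Adam on convex problems requires neither noise nor an adversary. With exact subgradients and fixed parameters, it can diverge from every starting point in two variables, and it can fail on one function for all parameters with $\beta_1^2\le\beta_2$. In higher dimension no step size rule repairs it, and for fixed $\beta_1\le\beta_2$ its worst-case error has order $LR\sqrt{1-\beta_2}$.

These are worst-case results, and the drift in the low-dimensional examples may be very slow. We do not know whether Theorem~\ref{thm:div} has an analogue in two variables when $\eps=0$, or whether Theorem~\ref{thm:single} extends to all parameters with $\beta_1^2>\beta_2$. We also leave open whether the factor $(1-\beta_1)^{-1/2}$ in Theorem~\ref{thm:sharp}(b) can be removed.

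\appendix

\section{Proof of Lemma \ref{lem:scalar}}\label{appA}

The two cases below are time-domain forms of arguments from absolute stability theory, namely the multipliers of Zames and Falb \cite{ZF68} and the circle criterion. We give them in full.

We begin with an identity. Let $a,b\in[0,1)$, and let $P_k$ and $Q_k$ be the moving averages of $\{\xi_k\}$ with parameters $a$ and $b$, started from zero as in \eqref{muw}. Define $y_1=0$ and $y_{k+1}=ay_k+(1-a)Q_k$. Then
\begin{equation}\label{filter}
P_k=Q_k+\frac{b-a}{1-b}\,(Q_k-y_k).
\end{equation}
To see this, pass to generating functions in a variable $\tau$. Averaging with parameter $a$ is multiplication by $(1-a)/(1-a\tau)$, and $Q-y$ is obtained from $Q$ on multiplying by $(1-\tau)/(1-a\tau)$. So \eqref{filter} is the identity
\[
\frac{1-a}{1-a\tau}=\frac{1-b}{1-b\tau}\left(1+\frac{b-a}{1-b}\cdot\frac{1-\tau}{1-a\tau}\right).
\]
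Note that $y_k\in[-1,1+\eta]$.

Next, we have $1-\beta_2\le(1-\beta_2)|\xi_k|\le|w_k|+|w_{k-1}|$, so $w_k^2+w_{k-1}^2\ge(1-\beta_2)^2/2$. The same argument applies to $\mu_k$. Hence
\begin{equation}\label{energy}
\sum_{k=s}^tw_k^2\ge\frac{(1-\beta_2)^2}4(t-s),\qquad\sum_{k=s}^t\mu_k^2\ge\frac{(1-\beta_1)^2}4(t-s).
\end{equation}

Suppose first that $\beta_1\le\beta_2$. Using \eqref{filter} with $a=\beta_1$ and $b=\beta_2$, we get
\[
\mu_k=w_k+\lambda(w_k-y_k),\qquad\lambda=\frac{\beta_2-\beta_1}{1-\beta_2}\ge0.
\]
The function $\Psi(w)=\int_0^w\psi$ is convex, so $\Psi(y_{k+1})\le\beta_1\Psi(y_k)+(1-\beta_1)\Psi(w_k)$. Therefore
\[
(w_k-y_k)\psi(w_k)\ge\Psi(w_k)-\Psi(y_k)\ge\frac{\Psi(y_{k+1})-\Psi(y_k)}{1-\beta_1},
\]
and hence
\[
\mu_k\psi(w_k)\ge(\min\chi)\,w_k^2+\frac\lambda{1-\beta_1}\big(\Psi(y_{k+1})-\Psi(y_k)\big).
\]
When we sum over $k$, the last term telescopes to a bounded quantity. The result follows from \eqref{energy}.

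Now suppose that $\beta_1>\beta_2$. Using \eqref{filter} with $a=\beta_2$ and $b=\beta_1$, we get $w_k=\mu_k+\kappa d_k$, where $d_k=\mu_k-y_k$ and $\kappa>0$. Since $y_{k+1}^2\le\beta_2y_k^2+(1-\beta_2)\mu_k^2$, we have
\[
\mu_kd_k=\frac{d_k^2}2+\frac{\mu_k^2-y_k^2}2\ge\frac{d_k^2}2+\frac{y_{k+1}^2-y_k^2}{2(1-\beta_2)}.
\]
Let $A=(\max\chi+\min\chi)/2$ and $B=(\max\chi-\min\chi)/2$, so that $|\chi-A|\le B$. Then
\begin{align*}
\mu_k\psi(w_k)&\ge A(\mu_k^2+\kappa\mu_kd_k)-B(\mu_k^2+\kappa|\mu_k||d_k|)\\
&\ge(A-B)\mu_k^2-B\kappa|\mu_k||d_k|+\frac{A\kappa}2d_k^2+\frac{A\kappa\,(y_{k+1}^2-y_k^2)}{2(1-\beta_2)}\\
&\ge\Big(A-B-\frac{\kappa B^2}{2A}\Big)\mu_k^2+\frac{A\kappa\,(y_{k+1}^2-y_k^2)}{2(1-\beta_2)},
\end{align*}
where in the last step we minimized over $|d_k|$. The coefficient of $\mu_k^2$ is positive exactly when \eqref{sector} holds. Summing over $k$ and using \eqref{energy} completes the proof.

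\section{Proof of Theorem \ref{thm:sharp}(b)}\label{appB}

This is a regret argument of a standard type, with the momentum handled by summation by parts as in \cite{AMMC20}. Let $x_*$ minimize $f$ on $X$, and let $\theta_1=1-\beta_1$ and $\theta_2=1-\beta_2$. We fix a coordinate and omit its index. Terms written $O(1)$ are bounded independently of $T$.

Let $A_k=(1-\beta_1^k)(\sqrt{\hat v_k}+\eps)$, so that $u_k=m_k/A_k$. If $v_k=0$, then $g_j=0$ for all $j\le k$, and the quotients below are read as zero. The projection gives
\begin{align*}
m_k(x_{k+1}-x_*)&\le\frac{A_k}{2\alpha}\big((x_k-x_*)^2-(x_{k+1}-x_*)^2\big),\\
-m_k(x_{k+1}-x_k)&\le\frac{\alpha m_k^2}{A_k}.
\end{align*}
Since $g_k=m_{k-1}+(m_k-m_{k-1})/\theta_1$, summation by parts yields
\begin{align}
\sum_{k=1}^Tg_k(x_k-x_*)&=\sum_{k=1}^{T-1}m_k(x_{k+1}-x_*)-\frac1{\theta_1}\sum_{k=1}^{T-1}m_k(x_{k+1}-x_k)+O(1)\notag\\
&\le\frac{D^2}{2\alpha}\sum_{k=2}^T(A_k-A_{k-1})_++\frac\alpha{\theta_1}\sum_{k=1}^T\frac{m_k^2}{A_k}+O(1).\label{regret}
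\end{align}

Define $V=\sum_{k=1}^T\sqrt{v_k}$ and $d_k=\sqrt{v_k}-\sqrt{\beta_2v_{k-1}}\ge0$. Then
\[
\sum_{k=1}^Td_k=(1-\sqrt{\beta_2})V+O(1)\le\theta_2V+O(1).
\]
We have $A_k=\sqrt{v_k}+\eps+O(\beta_2^k)$ and $\sqrt{v_k}-\sqrt{v_{k-1}}\le d_k$. So the first sum in \eqref{regret} is at most $\theta_2V+O(1)$.

For the second sum, Jensen's inequality and $v_k\ge\beta_2^{k-j}v_j$ give
\begin{equation}\label{mv}
\frac{m_k^2}{\sqrt{v_k}}\le\theta_1\sum_{j=1}^k\rho^{k-j}\frac{g_j^2}{\sqrt{v_j}},\qquad
\frac{g_j^2}{\sqrt{v_j}}=\frac{v_j-\beta_2v_{j-1}}{\theta_2\sqrt{v_j}}\le\frac{2d_j}{\theta_2}.
\end{equation}
In particular, $m_k^2/\sqrt{v_k}$ is bounded. Since $A_k\ge(1-\beta_1^k)\sqrt{v_k}$, it follows that $m_k^2/A_k\le m_k^2/\sqrt{v_k}+O(\beta_1^k)$. By \eqref{mv} and \eqref{Ksimple}, the second sum in \eqref{regret} is therefore at most $4V+O(1)$.

Finally, we sum over the coordinates and use convexity, together with $\sum_i\sqrt{v_k^{(i)}}\le\sqrt n\,L$. This gives
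\[
\frac1T\sum_{k=1}^T\big(f(x_k)-f(x_*)\big)\le\Big(\frac{\theta_2D^2}{2\alpha}+\frac{4\alpha}{\theta_1}\Big)\sqrt n\,L+\frac{O(1)}T.
\]
For the stated $\alpha$, the first term on the right equals $2\sqrt{2\theta_2/\theta_1}\,LR$. Another application of convexity completes the proof.

\section{Proof of Theorem \ref{thm:smooth2}}\label{appC}

We first prescribe the gradients, and then construct a function that produces them. Write points of $\R^4$ as $(x,y)$ with $x\in\R^3$. For $\delta\in[0,1)$, let
\[
q_0(x)=-S(x),\qquad q_i(x)=3x^{(i)}-(1-\delta)S(x)\quad(i=1,2,3),
\]
and let $P=\max\{q_0,q_1,q_2,q_3\}$. With $p$ as in \eqref{pB}, we have $P=\max\{-S,\,p+\delta S\}$. So $P\ge0$, and $P$ is coercive if $\delta>0$.

Let $i(k)\in\{1,2,3\}$ be congruent to $k$ modulo $3$, and supply the gradient $\nabla q_{i(k)}$ to the first three coordinates at iteration $k$. Each coordinate then receives a sequence of period three, of the kind used in the online examples of \cite{RKK18,HM26}. Let $\pi_j(\beta)=\beta^j/(1+\beta+\beta^2)$. By \eqref{weights}, $u_k^{(i)}-U_j$ tends to zero geometrically, where $j=(k-i)\bmod3$ and
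\[
U_j=M_j\varphi_j,\qquad M_j=3\pi_j(\beta_1)-1+\delta,\qquad
\frac1{\varphi_j}=\sqrt{(1-\delta)^2+(3+6\delta)\pi_j(\beta_2)}+\eps.
\]
Let $\bar U=(U_0+U_1+U_2)/3$. At $\delta=0$ we have $M_0>M_1\ge M_2$ and $M_0+M_1+M_2=0$, so $M_0>0>M_2$. We also have $\varphi_0<\varphi_1\le\varphi_2$. Hence
\[
3\bar U=M_0(\varphi_0-\varphi_1)+M_2(\varphi_2-\varphi_1)<0,\qquad U_2\le M_2\varphi_1\le U_1.
\]
It follows that $U_2<\bar U<0<U_0$. By continuity, we can fix $\delta>0$ for which these strict inequalities still hold.

Define
\[
X_0=0,\qquad X_1=-\alpha(U_0-\bar U)<0,\qquad X_2=\alpha(U_2-\bar U)<0.
\]
With $j=(k-i)\bmod 3$, the sequence $\tilde x_k^{(i)}=-k\alpha\bar U+X_j$ satisfies $\tilde x_{k+1}^{(i)}=\tilde x_k^{(i)}-\alpha U_j$. The differences $u_k^{(i)}-U_j$ are summable, so we can choose $x_1$ such that $x_k-\tilde x_k\to0$. All components of $x_k$ then tend to $+\infty$, and so does $P(x_k)$. Since $X_1,X_2<X_0$, there are $N\ge2$ and $\gamma>0$ such that
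\begin{equation}\label{margin}
q_{i(k)}(x_k)\ge q_l(x_k)+\gamma\qquad\text{for all }k\ge N\text{ and }l\ne i(k).
\end{equation}

We use the fourth coordinate to select the correct piece during the first $N-1$ iterations. Let $y_1=0$ and $W\ge1$. Supply to this coordinate the derivative $-W(N-k)$ for $k<N$, and $0$ for $k\ge N$. The resulting sequence $y_k$ is nondecreasing. It is bounded, because $\eps>0$ and the first moment decays geometrically. For $k<N$, the increment $y_{k+1}-y_k$ is positive and nondecreasing in $W$. So these increments are at least some $d>0$ that does not depend on $W$. Define
\[
\Theta_j(y)=W\sum_{l=j}^{N-1}\Big(\frac{y_l+y_{l+1}}2-y\Big),\qquad 1\le j\le N,
\]
so that $\Theta_N=0$ and $\Theta_j'=-W(N-j)$. The difference $\Theta_j(y_k)-\Theta_{j+1}(y_k)$ is at most $-Wd/2$ for $j<k$, and at least $Wd/2$ for $j\ge k$. Hence
\begin{equation}\label{clock}
\Theta_{\min\{k,N\}}(y_k)\ge\Theta_j(y_k)+Wd/2\qquad\text{for all }k\text{ and all }j\ne\min\{k,N\}.
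\end{equation}

Now let $Y=1+\sup_ky_k$ and
\[
f(x,y)=\max\Big\{P(x),\ \max_{1\le j<N}\big(q_{i(j)}(x)+\Theta_j(y)\big),\ y-Y\Big\}.
\]
This function is convex, piecewise linear and coercive. The points $x_k$ do not depend on $W$. So, by \eqref{clock}, we can take $W$ so large that for each $k<N$ the piece $q_{i(k)}+\Theta_k$ is the only active one at $(x_k,y_k)$. For $k\ge N$, \eqref{margin}, \eqref{clock} and $P\ge0$ show that $q_{i(k)}$ is active and exceeds every other piece by at least $\min\{\gamma,Wd/2,1\}$. Consequently, there is an $s>0$ such that $f$ is affine, with the prescribed gradient, on the ball of radius $2s$ about every $(x_k,y_k)$.

Let $F=H(\cdot,s)$ be the smoothing \eqref{moll} of $f$. It is convex, coercive and $C^\infty$, with a bounded and Lipschitz gradient. It agrees with $f$ on the ball of radius $s$ about every $(x_k,y_k)$. If the starting point is at distance less than $s$ from $(x_1,y_1)$, then by induction Algorithm~1 receives the prescribed gradients and generates a translate of the sequence $(x_k,y_k)$. Since $F\ge P$, the function values tend to $+\infty$.

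\end{document}
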